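\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Loop}{Loop}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}

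\begin{document}

\title{Schur-Positivity of Descents in Schreier Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all transitive actions of the symmetric group for which the descents of the Schreier graph, measured from a suitable base point, generate the Frobenius characteristic of the action. They are the actions whose stabilizer is generated by transpositions, double transpositions and $3$-cycles. For each of them the base point can be chosen so that ascents and descents are equidistributed. The case of perfect matchings proves a conjecture of Adin and Roichman. We show that the same groups are exactly those for which the quotient of the Coxeter complex is shellable, which settles the shellability problem for the complexes of Garsia and Stanton. This yields an explicit basis for every integral ring of permutation invariants that is free over the symmetric polynomials. Finally, we construct a group whose quotient complex is not even partitionable.
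\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $N$ be a positive integer, and write $[N]=\{1,\dots,N\}$. To a finite set $\A$ and a statistic $D:\A\to 2^{[N-1]}$ one attaches the quasisymmetric function
\[
    \Q_D(\A)=\sum_{a\in\A}F_{N,D(a)},
\]
where $F_{N,S}$ is Gessel's fundamental quasisymmetric function~\cite{Gessel}. The set is \emph{Schur-positive} with respect to $D$ if $\Q_D(\A)$ is a nonnegative combination of Schur functions. The search for such sets goes back to~\cite{GR}.

\begin{problem}[Gessel and Reutenauer]
    Which natural sets and statistics are Schur-positive?
\end{problem}

The most informative answers identify $\Q_D(\A)$ with the Frobenius characteristic of a specific representation of $S_N$. The character of that representation can then be computed from the statistic, as explained by Adin and Roichman~\cite{AR}. Here we consider permutation representations. Each of them comes with a candidate statistic.

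\begin{definition}
\label{def:schreier}
    Let $S_N$ act transitively on a set $X$, and let $s_i=(i,i+1)$. The \emph{Schreier graph} of $X$ has an edge labeled $i$ between $x$ and $s_ix$, for all $x\in X$ and $i\in[N-1]$. Fix a \emph{base point} $x_0$, and let $\ell(x)$ be the distance from $x_0$ to $x$. The \emph{descents}, \emph{ascents} and \emph{loops} of $x$ are
    \[
        \Des(x)=\{i\mid \ell(s_ix)<\ell(x)\},\quad
        \Asc(x)=\{i\mid \ell(s_ix)>\ell(x)\},\quad
        \Loop(x)=\{i\mid s_ix=x\}.
    \]
\end{definition}

For the regular action, $\Des$ is the left descent set of a permutation. Another example is the set $\PM_{2n}$ of perfect matchings on $[2n]$, with base point $m_0=\{(1,2),(3,4),\dots,(2n-1,2n)\}$. Here $\ell$ is the involutive length of Adin, Postnikov and Roichman~\cite{APR}. For $n=2$ the statistics are as follows:
\[
    \begin{array}{c|cccc}
        m & \ell & \Des & \Asc & \Loop\\ \hline
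        12|34 & 0 & \emptyset & \{2\} & \{1,3\}\\
        13|24 & 1 & \{2\} & \{1,3\} & \emptyset\\
        14|23 & 2 & \{1,3\} & \emptyset & \{2\}
    \end{array}
\]
The loops of a matching are its short chords, and Marmor~\cite{Marmor} proved that $\PM_{2n}$ is Schur-positive with respect to them. Schur-positivity with respect to $\Asc$ follows from the Robinson--Schensted correspondence. The case of $\Des$ was left open in~\cite{Marmor}, where the following conjecture is stated and checked for $2n\le14$.

\begin{conjecture}[Adin and Roichman]
\label{conj:AR}
    The statistics $\Asc$ and $\Des$ are equidistributed on $\PM_{2n}$.
\end{conjecture}

Since the functions $F_{N,S}$ are linearly independent, the conjecture follows from our first result.

\begin{theorem}
\label{thm:matchings}
    For every $n\ge1$,
    \[
        \Q_{\Des}(\PM_{2n})=\Q_{\Asc}(\PM_{2n})=\sum_{\lambda\vdash n}s_{2\lambda}.
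    \]
\end{theorem}

The right-hand side is the Frobenius characteristic of the action on matchings. In general we write $\ch(X)$ for the Frobenius characteristic of the permutation character of $X$. If the stabilizer is $H$, then $\ch(X)$ is the cycle index of $H$. Our main goal is to solve the following problem.

\begin{problem}
\label{prob:main}
    For which actions is there a base point such that $\Q_{\Des}(X)=\ch(X)$?
\end{problem}

The answer is tied to an older problem in invariant theory. Let $\Delta_N$ be the Coxeter complex of $S_N$, and let $H\le S_N$. Garsia and Stanton~\cite{GS} showed that a shelling of the quotient $\Delta_N/H$ produces a basis of $\ZZ[t_1,\dots,t_N]^H$ over the symmetric polynomials. Their work leads to the next problem.

\begin{problem}
\label{prob:GS}
    For which groups $H\le S_N$ is $\Delta_N/H$ shellable?
\end{problem}

Shellings were found for Young subgroups in~\cite{GS}, for alternating and diagonal subgroups by Reiner~\cite{Reiner}, and for $S_2\wr S_n$ by Hersh~\cite{Hersh1}. Call a permutation \emph{small} if it is a transposition, a double transposition or a $3$-cycle. Blum-Smith and Marques~\cite{BM} proved, using a theorem of Lange~\cite{Lange} on orbifolds, that the invariant ring of $H$ is Cohen--Macaulay over all fields if and only if $H$ is generated by small permutations. Whether the quotient complexes of all these groups are shellable was left open.

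We solve both problems.

\begin{theorem}
\label{thm:main}
    Let $S_N$ act transitively on $X$, and let $H$ be the stabilizer of a point. Then the following statements are equivalent:
    \begin{enumerate}
        \item[(a)] $H$ is generated by transpositions, double transpositions and $3$-cycles.
        \item[(b)] For some base point, $\Q_{\Des}(X)=\ch(X)$.
        \item[(c)] For some base point, $\Q_{\Des}(X)=\Q_{\Asc}(X)=\ch(X)$.
        \item[(d)] The complex $\Delta_N/H$ is shellable.
        \item[(e)] For some grading of the Schreier graph, the formulas~\eqref{eq:hecke} below define an action of the Iwahori--Hecke algebra of $S_N$.
    \end{enumerate}
\end{theorem}

The groups in (a) are listed in Proposition~\ref{prop:structure}, and the proof gives a base point for each of them. The shelling is then simply the order by distance from that point. Consequently, the basis of Garsia and Stanton is available whenever any basis exists.

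\begin{corollary}[Corollary~\ref{cor:basis} below]
    If $H$ is generated by small permutations, then $\ZZ[t_1,\dots,t_N]^H$ has a basis over the symmetric polynomials consisting of orbit sums of descent monomials.
\end{corollary}

For the remaining groups, one might hope to replace $\Des$ by some other statistic that respects the orbits of Young subgroups. In the language of complexes, this asks for a partitioning of $\Delta_N/H$. Hersh~\cite{Hersh2} found one for every wreath product $S_k\wr S_n$. We show that in general there is none.

\begin{theorem}
\label{thm:hamming}
    There is a group $H\le S_{30}$ for which $\Delta_{30}/H$ is not partitionable.
\end{theorem}

The closest earlier work is the theory of quasiparabolic sets of Rains and Vazirani~\cite{RV}. They deform such sets to Hecke modules, and perfect matchings are their motivating example. Theorem~\ref{thm:matchings} can be deduced from their results, and it is also implicit in the insertion algorithms of Marberg and Zhang~\cite{MZ}. We give a short direct proof. The operations in Sections~\ref{subsec:induction}--\ref{subsec:fiber} are modeled on operations in~\cite{RV}, where sporadic examples of small rank also appear. The action on $30$ points in Section~\ref{subsec:exceptional} is closely related to one studied by Green and Xu~\cite{GX}. The implication from (d) to (a) also follows from~\cite{BM}. The main new assertions are that \emph{every} group in (a) satisfies (b)--(e), and Theorem~\ref{thm:hamming}.

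Section~\ref{sec:prelim} collects background. Section~\ref{sec:criterion} gives a criterion for the identity $\Q_{\Des}(X)=\ch(X)$ and shows that it can be checked on two generators at a time. Section~\ref{sec:matchings} treats perfect matchings. Section~\ref{sec:constructions} constructs base points, and Section~\ref{sec:proof} shows that the constructions cover all groups in (a). Section~\ref{sec:invariants} contains the application to invariants and the proof of Theorem~\ref{thm:hamming}. We close with remarks and open problems in Section~\ref{sec:further}.

\section{Preliminaries and notation}
\label{sec:prelim}

For $J\subseteq[N-1]$, let $W_J$ be the \emph{Young subgroup} generated by $\{s_j\mid j\in J\}$. Its orbits on $[N]$ are intervals, called the \emph{$J$-blocks}. An orbit of $W_J$ on a set $X$ is called a \emph{$J$-orbit}. Groups act on the left. The \emph{even part} of $H\le S_N$ is $H\cap A_N$. The group $S_2\wr S_n$ is the stabilizer of $m_0$ in $S_{2n}$.

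\subsection{Symmetric and quasisymmetric functions}

We follow~\cite[Chapter 7]{Stanley}. For $S\subseteq[N-1]$,
\[
    F_{N,S}=\sum_{\substack{i_1\le\dots\le i_N\\ j\in S\,\Rightarrow\, i_j<i_{j+1}}}t_{i_1}\cdots t_{i_N}.
\]
Let $\alpha_1,\dots,\alpha_r$ be the sizes of the $J$-blocks from left to right, and put $t^{(J)}=t_1^{\alpha_1}\cdots t_r^{\alpha_r}$. A quasisymmetric function of degree $N$ is determined by its coefficients at the monomials $t^{(J)}$. By definition,
\begin{equation}
\label{eq:coefQ}
    [t^{(J)}]\,\Q_D(\A)=|\{a\in\A\mid D(a)\cap J=\emptyset\}|.
\end{equation}
By Frobenius reciprocity,
\begin{equation}
\label{eq:coefch}
    [t^{(J)}]\,\ch(X)=\langle \ch(X),h_{\alpha_1}\cdots h_{\alpha_r}\rangle=\text{the number of $J$-orbits in $X$}.
\end{equation}

\subsection{Quotients of the Coxeter complex}

Let $X=S_N/H$. The faces of the cell complex $\Delta_N/H$ are the pairs $(J,O)$, where $J\subseteq[N-1]$ and $O$ is a $J$-orbit in $X$. The pair $(J,O)$ is a face of $(J',O')$ if $J\supseteq J'$ and $O\supseteq O'$. Thus the facets are the points $x\in X$, and the faces $(J,W_Jx)$ of a facet form a Boolean lattice.

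\begin{definition}
\label{def:shelling}
    A \emph{shelling} of $\Delta_N/H$ is a linear order on the facets such that, for each facet, the faces lying in no earlier facet have a unique minimal member.

    A \emph{partitioning} is a decomposition of the set of faces into intervals whose top elements are facets. Equivalently, it is a statistic $D:X\to2^{[N-1]}$ such that, for every $J$, each $J$-orbit contains exactly one point $x$ with $D(x)\cap J=\emptyset$.
\end{definition}

\subsection{Primitive groups}

We need one classical result on permutation groups.

\begin{theorem}
\label{thm:jordan}
    Let $H\le S_N$ be primitive and generated by small permutations. Then either $H\ge A_N$, or $H$ is conjugate to one of four \emph{exceptional groups}:
    \[
        \mathrm{Dih}_{10}\le S_5,\qquad \PSL_2(5)\le S_6,\qquad \GL_3(2)\le S_7,\qquad \AGL_3(2)\le S_8.
    \]
\end{theorem}

Here $\mathrm{Dih}_{10}$ is the dihedral group of order $10$. By results of Jordan, a primitive group contains $A_N$ if it contains a transposition or a $3$-cycle, or if it contains a double transposition and $N\ge9$; see~\cite[Section 3.3]{DM}. The four exceptions are then read off from the list of primitive groups of degree at most $8$. See also Huffman~\cite{Huffman}.

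\section{A criterion for the permutation character}
\label{sec:criterion}

It is convenient to replace the distance by an arbitrary function.

\begin{definition}
    Let $W_I$ act on a finite set $X$, and let $\rho:X\to\ZZ$. Define $\Des(x),\Asc(x),\Loop(x)\subseteq I$ as in Definition~\ref{def:schreier}, with $\rho$ in place of $\ell$. For $J\subseteq I$, call $x$ a \emph{$J$-minimum} if $\Des(x)\cap J=\emptyset$, and a \emph{$J$-maximum} if $\Asc(x)\cap J=\emptyset$. We say that $\rho$ is
    \begin{itemize}
        \item a \emph{grading}, if $|\rho(s_ix)-\rho(x)|=1$ whenever $i\in I$ and $s_ix\ne x$;
        \item a \emph{shelling function}, if for all $J\subseteq I$, each $J$-orbit has exactly one $J$-minimum;
        \item \emph{unimodal}, if it is a grading and both $\rho$ and $-\rho$ are shelling functions.
    \end{itemize}
\end{definition}

Every $J$-orbit contains a $J$-minimum, namely any of its lowest points. So only uniqueness is at issue. Taking $|J|=1$ shows that a shelling function has different values at the two ends of any edge that is not a loop.

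\begin{observation}
\label{obs:distance}
    Let $\rho$ be unimodal, and let $y$ be the $J$-minimum in the $J$-orbit of $x$. Then $\rho(x)-\rho(y)$ is the distance from $y$ to $x$ along edges with labels in $J$.
\end{observation}

Indeed, following descents in $J$ leads from $x$ to $y$ in $\rho(x)-\rho(y)$ steps, and no path is shorter.

\begin{lemma}
\label{lem:criterion}
    Let $X=S_N/H$.
    \begin{enumerate}
        \item A function $\rho:X\to\ZZ$ satisfies $\Q_{\Des}(X)=\ch(X)$ if and only if it is a shelling function.
        \item The complex $\Delta_N/H$ is shellable if and only if $X$ has a shelling function.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For the first assertion, compare~\eqref{eq:coefQ} with~\eqref{eq:coefch}. The former counts $J$-minima, the latter counts $J$-orbits, and each $J$-orbit contains at least one $J$-minimum.

    For the second assertion, note that breaking ties in a shelling function does not change its descents. So it suffices to consider injective $\rho$, that is, linear orders on $X$. The face $(J,W_Jx)$ lies in no facet earlier than $x$ exactly when $x$ is first in its $J$-orbit. The family of such sets $J$ is closed under taking subsets, and its union is $[N-1]\setminus\Des(x)$. It has a unique maximal member if and only if it contains this union. Thus the order is a shelling if and only if every $J$-minimum is first in its $J$-orbit.
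\end{proof}

\subsection{Reduction to two generators}

The next lemma is an instance of Newman's diamond lemma~\cite{Newman}.

\begin{lemma}
\label{lem:rank2}
    If each $J$-orbit with $|J|\le2$ has exactly one $J$-minimum, then $\rho$ is a shelling function.
\end{lemma}

\begin{proof}
    Fix any $J$. We show, by induction on $\rho(x)$, that all maximal descending paths from $x$ with labels in $J$ have the same endpoint $e(x)$. Suppose that two such paths begin with the labels $i$ and $j$. Both $s_ix$ and $s_jx$ descend, using only these labels, to the unique $\{i,j\}$-minimum $y$ of their common orbit. By induction, $e(s_ix)=e(y)=e(s_jx)$.

    Every edge that is not a loop descends in one direction, by the case $|J|=1$. Hence $e$ is constant on $J$-orbits. Since $e$ fixes every $J$-minimum, each $J$-orbit has only one.
\end{proof}

\begin{proposition}
\label{prop:necessary}
    If $S_N/H$ has a shelling function, then $H$ is generated by small permutations.
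\end{proposition}

\begin{proof}
    Let $G$ be the subgroup generated by the small elements of $H$, and consider the projection $S_N/G\to S_N/H$. If $|J|\le2$, then every nonidentity element of $W_J$ is small. Therefore $W_J\cap wHw^{-1}=W_J\cap wGw^{-1}$ for all $w\in S_N$, and the projection is injective on each $J$-orbit.

    By Lemma~\ref{lem:rank2}, the shelling function pulls back to a shelling function on $S_N/G$. The lowest point of $S_N/H$ has $[H:G]$ preimages, and none of them has a descent. Hence $G=H$.
\end{proof}

\subsection{Hecke algebra actions}

The Iwahori--Hecke algebra of $S_N$ over $\ZZ[q^{\pm1}]$ has generators $T_1,\dots,T_{N-1}$, which satisfy the braid relations and $(T_i-q)(T_i+1)=0$. Given a grading of an $S_N$-set $X$, define operators on the free module with basis $X$ by
\begin{equation}
\label{eq:hecke}
    T_ix=
    \begin{cases}
        s_ix & \text{if } i\in\Asc(x),\\
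        qx & \text{if } i\in\Loop(x),\\
        q\,s_ix+(q-1)x & \text{if } i\in\Des(x).
    \end{cases}
\end{equation}
Formulas of this kind are used in~\cite{APR,RV}. They always satisfy the quadratic relations.

\begin{lemma}
\label{lem:hecke}
    If $\rho$ is unimodal, then the operators~\eqref{eq:hecke} satisfy the braid relations. Conversely, if they satisfy the braid relations, then $-\rho$ is a shelling function.
\end{lemma}

\begin{proof}
    Let $\rho$ be unimodal. We check the relation between $T_i$ and $T_j$ on a $J$-orbit $O$, where $J=\{i,j\}$. Consider the stabilizer in $W_J$ of the $J$-minimum of $O$. If it is $\langle s_is_j\rangle$, then $T_i=T_j$ on $O$, and the relation holds. The only other subgroup that is not a Young subgroup is $\langle s_is_js_i\rangle$, for $|i-j|=1$. It would place the minimum in the middle of a path with three vertices, whose ends would both be $J$-maxima. So in the remaining cases $O=W_J/W_K$ for some $K\subseteq J$, graded by the length of minimal coset representatives. Then~\eqref{eq:hecke} describes the module induced from the character $T_k\mapsto q$, $k\in K$.

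    For the converse, pass to the basis $q^{-\rho(x)}x$. The matrix of $T_i$ now has degree at most one in $q$. The coefficient of $q$ is the matrix of the map $\pi_i$ that sends $x$ to the higher of $x$ and $s_ix$. Comparing leading coefficients, the idempotent maps $\pi_i$ satisfy the braid relations. Let $\pi_J$ be their product along a reduced word for the longest element of $W_J$. Then $\pi_J\pi_i=\pi_J$ for $i\in J$, so $\pi_J$ is constant on $J$-orbits. It fixes every $J$-maximum, so each $J$-orbit has only one.
\end{proof}

\section{Descents of perfect matchings}
\label{sec:matchings}

Identify $\PM_{2n}$ with the set of fixed-point-free involutions $z\in S_{2n}$, on which $S_{2n}$ acts by conjugation. Let $\inv$ denote the number of inversions.

\begin{proposition}
\label{prop:matchings}
    The function $\rho(z)=(\inv(z)-n)/2$ is unimodal, and it equals the distance from $m_0$.
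\end{proposition}

\begin{proof}
    We have $s_izs_i=z$ exactly when $z(i)=i+1$. Otherwise neither $z(i)$ nor $z(i+1)$ lies in $\{i,i+1\}$. Multiplying by $s_i$ on the right and then on the left adds two inversions if $z(i)<z(i+1)$, and removes two if $z(i)>z(i+1)$. So $\rho$ is a grading.

    Fix $J$. For $J$-blocks $B$ and $C$, put $B_C=\{i\in B\mid z(i)\in C\}$. The sizes $|B_C|$ are constant on a $J$-orbit, and $z$ maps $B_C$ onto $C_B$. We show that these sizes determine the $J$-maximum and the $J$-minimum.

    If $z$ is a $J$-maximum, then it is decreasing on each block $B$. So the sets $B_C$ are consecutive intervals in $B$, in decreasing order of $C$, and each is mapped onto $C_B$ in the order-reversing way. This determines $z$.

    If $z$ is a $J$-minimum, then each $i\in J$ satisfies $z(i)<z(i+1)$ or $z(i)=i+1$. So the sets $B_C$ are consecutive intervals in increasing order of $C$, and $z$ is increasing on $B_C$ for $C\ne B$. It remains to determine $z$ on $B_B$. Let $i$ be its first element, and put $j=z(i)$. Then $z(j-1)>i=z(j)$, which forces $z(j-1)=j$, that is, $j=i+1$. Removing this chord and repeating, we find that $B_B$ is matched in consecutive pairs.

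    Thus $\rho$ is unimodal. The matching $m_0$ has no descents and $\rho(m_0)=0$, so Observation~\ref{obs:distance} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
    Apply Lemma~\ref{lem:criterion} to $\rho$ and to $-\rho$. Both generating functions equal $\ch(\PM_{2n})=h_n[h_2]$. The expansion $h_n[h_2]=\sum_{\lambda\vdash n}s_{2\lambda}$ is classical; see~\cite[Appendix 2 to Chapter 7]{Stanley}.
\end{proof}

\section{Constructions of base points}
\label{sec:constructions}

Choosing a base point amounts to choosing the stabilizer within its conjugacy class.

\begin{definition}
    A subgroup $H\le S_N$ is \emph{well placed} if the distance from the trivial coset is unimodal on $S_N/H$.
\end{definition}

By Observation~\ref{obs:distance}, it is enough to find some unimodal function whose minimum is at the trivial coset. The group $S_N$ is trivially well placed, and $S_2\wr S_n$ is well placed by Proposition~\ref{prop:matchings}.

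\subsection{Induction and direct products}
\label{subsec:induction}

\begin{lemma}
\label{lem:induction}
    Let $W=W_I$ be a Young subgroup of $S_N$.
    \begin{enumerate}
        \item A subgroup $H\le W$ is well placed in $S_N$ if and only if the distance from the trivial coset is unimodal on $W/H$.
        \item If $H\le S_N$ is well placed, then so is $H\cap W$.
        \item If $H_1\le S_{N_1}$ and $H_2\le S_{N_2}$ are well placed, then so is $H_1\times H_2\le S_{N_1+N_2}$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    A unimodal function restricts to a unimodal function on any $I$-orbit. This gives one direction of (1).

    For the other direction, let $\rho$ be the distance on $Y=W/H$. Each coset of $W$ in $S_N$ has a unique representative $u$ that is increasing on every $I$-block. Encode it by the word $\bu$ whose $p$-th letter is the index of the $I$-block containing $u^{-1}(p)$. The points of $S_N/H$ then correspond to the pairs $(\bu,y)$ with $y\in Y$. If $\bu_i\ne\bu_{i+1}$, then $s_i$ exchanges these two letters and leaves $y$ unchanged. If $\bu_i=\bu_{i+1}$, then $s_iu=us_k$ with $k=u^{-1}(i)\in I$, and $s_i(\bu,y)=(\bu,s_ky)$. Therefore
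    \begin{equation}
    \label{eq:induced}
        \tilde\rho(\bu,y)=\inv(\bu)+\rho(y)
    \end{equation}
    is a grading, with its minimum at the trivial coset.

    Consider a $J$-orbit. Exactly one of the words occurring in it is weakly increasing on each $J$-block, and any $J$-minimum must have this word $\bu$. The stabilizer of $\bu$ in $W_J$ is generated by the $s_i$ with $i\in J$ and $\bu_i=\bu_{i+1}$. Let $K\subseteq I$ be the set of the corresponding indices $u^{-1}(i)$. The points $y$ that occur with $\bu$ form a single $K$-orbit, and $(\bu,y)$ is a $J$-minimum if and only if $y$ is a $K$-minimum. So the $J$-minimum is unique. The same argument, with weakly decreasing words, applies to $J$-maxima. This proves (1).

    For (2), apply (1) to the $W$-orbit of the trivial coset, which is $W/(H\cap W)$. For (3), apply (1) to $S_{N_1}/H_1\times S_{N_2}/H_2$. The sum of the two distances is unimodal there, since every $J$-orbit is a product of orbits in the two factors.
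\end{proof}

\subsection{Even parts}

\begin{lemma}
\label{lem:loops}
    Let $\rho$ be unimodal. If some point of a $J$-orbit has a loop in $J$, then so do the $J$-minimum and the $J$-maximum of that orbit.
\end{lemma}

\begin{proof}
    Let $x$ be a lowest point of the orbit among those with a loop $i\in J$. Suppose that $x$ has a descent $j\in J$. The $\{i,j\}$-orbit of $x$ is a path with a loop at each end, and $x$ is one of the ends. Since $x$ is an $\{i,j\}$-maximum, it is the unique highest point of this path. The other end is then lower than $x$ and has a loop, a contradiction. So $x$ is the $J$-minimum. For the maximum, replace $\rho$ by $-\rho$.
\end{proof}

\begin{lemma}
\label{lem:even}
    If $H$ is well placed and contains a transposition, then its even part is well placed.
\end{lemma}

\begin{proof}
    Let $X=S_N/H$. The group $S_N$ acts transitively on $X\times\{\pm1\}$, by the sign character on the second factor, and the stabilizer of $(H,1)$ is the even part of $H$. Write the points as $[x,\delta]=(x,(-1)^{\ell(x)+\delta})$ with $\delta\in\{0,1\}$. Then
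    \[
        s_i[x,\delta]=
        \begin{cases}
            [s_ix,\delta] & \text{if } s_ix\ne x,\\
            [x,1-\delta] & \text{if } s_ix=x.
        \end{cases}
    \]
    So $\ell(x)+\delta$ is a grading, with its minimum at $(H,1)$.

    Let $O$ be a $J$-orbit in $X$. If $O$ has no loops in $J$, then it is covered by two separate copies of itself. Otherwise it is covered by a single $J$-orbit. Any $J$-minimum of that orbit lies over the $J$-minimum $x$ of $O$. By Lemma~\ref{lem:loops}, $x$ has a loop in $J$, and this loop is a descent of $[x,1]$. Hence $[x,0]$ is the only $J$-minimum. Maxima are treated in the same way.
\end{proof}

\subsection{Fiber products}
\label{subsec:fiber}

Call a homomorphism from a Young subgroup onto $S_k$ \emph{simple} if it sends simple reflections to simple reflections. The examples we need are the identity of $S_k$ and the map $S_4\to S_3$ that sends $s_1,s_3$ to one generator and $s_2$ to the other.

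\begin{lemma}
\label{lem:fiber}
    Let $W_I$ and $W_{I'}$ be Young subgroups of $S_N$ with disjoint supports, and let $\varphi:W_I\to S_k$ and $\psi:W_{I'}\to S_k$ be simple. Then $\{uv\mid u\in W_I,\ v\in W_{I'},\ \varphi(u)=\psi(v)\}$ is well placed.
\end{lemma}

\begin{proof}
    This group is the stabilizer of the identity under the action $uv\cdot x=\varphi(u)x\psi(v)^{-1}$ of $W_I\times W_{I'}$ on $S_k$. The number of inversions is a grading, and the $J$-orbits are double cosets of two Young subgroups of $S_k$. It is standard that such a double coset has exactly one element that cannot be shortened by a generator of the two subgroups, acting on the respective side. Likewise, exactly one element cannot be lengthened. So the grading is unimodal, and Lemma~\ref{lem:induction} applies.
\end{proof}

\subsection{The exceptional groups}
\label{subsec:exceptional}

\begin{lemma}
\label{lem:psl}
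    A conjugate of $\PSL_2(5)\le S_6$ is well placed.
\end{lemma}

\begin{proof}
    Consider the following involutions of six letters:
    \begin{align*}
        \sigma_1&=(ab)(cf)(de), & \sigma_2&=(ac)(be)(df), & \sigma_3&=(ab)(cd)(ef),\\
        \sigma_4&=(ac)(bf)(de), & \sigma_5&=(ab)(ce)(df).
    \end{align*}
    Consecutive ones share no transposition. So their edges form a hexagon, and their product is a product of two $3$-cycles. Nonconsecutive ones share exactly one transposition, and therefore commute. Hence $s_i(y,\varepsilon)=(\sigma_iy,-\varepsilon)$ defines an action of $S_6$ on $\{a,\dots,f\}\times\{+,-\}$. It is transitive, because the edges connect all six letters and contain the triangle $def$. A stabilizer is a subgroup of index $6$ in $A_6$. It contains no $3$-cycle, since $s_1s_2$ has no fixed point. So it is a conjugate of $\PSL_2(5)$.

    Divide the letters into three classes, and define $\rho$ by the table
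    \[
        \begin{array}{c|ccc}
             & \{a\} & \{b,c\} & \{d,e,f\}\\ \hline
            + & 0 & 4 & 2\\
            - & 5 & 1 & 3
        \end{array}
    \]
    Each transposition above joins the first class to the second, the second to the third, or the third to itself. So $\rho$ is a grading. By Lemma~\ref{lem:rank2}, it remains to examine the $\{i,j\}$-orbits.

    Let $j=i+1$. In the hexagon of letters, the neighbors of $a$ are $b$ and $c$. Its two lifts therefore carry the values $0,1,2,3,2,1$ and $5,4,3,2,3,4$. Each has one minimum and one maximum.

    Let $j>i+1$. The shared transposition gives two orbits of size two, and the other four letters give two $4$-cycles. A graded $4$-cycle has more than one minimum or maximum only if both pairs of opposite vertices have equal values. Opposite vertices have the same sign, so the four letters would split into two pairs, each within a class. But the shared transposition is $(ab)$, $(ac)$, $(de)$ or $(df)$. In each case one of the other four letters is alone in its class.
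\end{proof}

The next case has $30$ cosets. We reduce it to the previous constructions.

\begin{lemma}
\label{lem:agl}
    Identify $i\in[8]$ with the binary expansion of $i-1$, viewed in $\FF_2^3$. Then $H=\AGL_3(2)\le S_8$ is well placed.
\end{lemma}

\begin{proof}
    The group $H$ is $3$-transitive, has order $1344$, and lies in $A_8$. By $3$-transitivity, the subgroup $S_5=W_{\{1,2,3,4\}}$ is transitive on $X=S_8/H$. So are the larger Young subgroups $W'=S_6\times S_2$ and $W''=S_5\times S_3$.

    The group $H\cap W'$ has order $1344/28=48$. It fixes the line $\{7,8\}$, and so it permutes the parallel lines $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. Comparing orders, it is the even part of $(S_2\wr S_3)\times S_2$. It is well placed by Proposition~\ref{prop:matchings} and Lemmas~\ref{lem:induction} and~\ref{lem:even}.

    The group $H\cap W''$ has order $1344/56=24$. A double transposition belongs to $H$ whenever its support is an affine plane. In particular, $H$ contains $s_1s_7$, $s_3s_7$ and $s_2s_6$. These generate a fiber product of $W_{\{1,2,3\}}$ and $W_{\{6,7\}}$ over $S_3$, which has order $24$. So $H\cap W''$ is well placed by Lemma~\ref{lem:fiber}.

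    Thus the distance from the trivial coset is unimodal in the Schreier graph of $W'$ on $X$, and also in that of $W''$. Apply Observation~\ref{obs:distance} with $J=\{1,2,3,4\}$. Both distances equal the distance $\rho$ in the Schreier graph of $S_5$. Every simple reflection lies in $W'$ or in $W''$, so $\rho$ is a grading of the full Schreier graph. Only the trivial coset has no descent, so $\rho$ is the distance in the full graph.

    Every pair $J\ne\{5,6\}$ satisfies $W_J\le W'$ or $W_J\le W''$. For these pairs, the $J$-orbits have unique minima and maxima. The reversal $w_0:i\mapsto9-i$ is a translation of $\FF_2^3$, so it lies in $H$. Hence $x\mapsto w_0x$ fixes the trivial coset and sends edges labeled $i$ to edges labeled $8-i$. It therefore preserves $\rho$, and it carries $\{5,6\}$-orbits to $\{2,3\}$-orbits. Lemma~\ref{lem:rank2} completes the proof.
\end{proof}

\begin{corollary}
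\label{cor:exceptional}
    Each of the four exceptional groups has a well-placed conjugate.
\end{corollary}

\begin{proof}
    The groups $\mathrm{Dih}_{10}$ and $\GL_3(2)$ are the point stabilizers in $\PSL_2(5)$ and $\AGL_3(2)$. Apply Lemma~\ref{lem:induction} with $W=S_{N-1}\times S_1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We now describe all groups generated by small permutations. The description is in line with the classifications of Huffman~\cite{Huffman} and of Lange and Mikhailova~\cite{LM}. We derive it from Theorem~\ref{thm:jordan}, in the form that we need.

\subsection{Transitive groups}

\begin{lemma}
\label{lem:transitive}
    A transitive group generated by small permutations is conjugate to $S_k$, to $S_2\wr S_k$, to the even part of one of these, or to an exceptional group.
\end{lemma}

\begin{proof}
    By Theorem~\ref{thm:jordan}, we may assume that the group $H$ preserves a nontrivial system of $k$ blocks of imprimitivity. Some generator moves a block, and so it moves every point in at least two blocks. Hence the blocks have size two. Moreover, every generator that moves a block is a double transposition exchanging two blocks.

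    These exchanges form a connected graph on the blocks. Choose a spanning tree, and color the two points of each block red and blue so that the generators in the tree preserve colors. They generate a group $D\cong S_k$. Thus $H=E\rtimes D$, where $E$ is a $D$-invariant subgroup of the base group $\FF_2^k$ of $S_2\wr S_k$.

    Every small element of $S_2\wr S_k$ is the product of an element of $D$ and a vector of weight at most two. Since $D$ is intransitive, $E$ contains a vector of weight one or two. So $E$ contains all vectors of even weight, and $H$ is $S_2\wr S_k$ or its even part.
\end{proof}

\subsection{The general case}

\begin{proposition}
\label{prop:structure}
    A group generated by small permutations is a direct product of groups acting on disjoint sets, each of which is, after renumbering its points, one of the following:
    \begin{enumerate}
        \item $S_k$ or $S_2\wr S_k$;
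        \item the even part of a direct product of nontrivial groups of type~\textup{(1)};
        \item the diagonal $S_k\le S_k\times S_k$, or the fiber product over $S_3$ of $S_4$ with $S_3$ or with $S_4$;
        \item an exceptional group.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Let $\Omega_1,\dots,\Omega_r$ be the orbits of the group $H$. Let $H_i$ be the group induced on $\Omega_i$, and let $K_i\trianglelefteq H_i$ consist of the elements of $H$ supported in $\Omega_i$. A small element of $H$ is either supported in one orbit, or is a product $\tau\tau'$ of transpositions in two different orbits. In the latter case we call it a \emph{bridge}, and we call the two orbits \emph{adjacent}. The group $H$ is the direct product of its restrictions to the connected components of this adjacency graph. So we may assume that the graph is connected. By Lemma~\ref{lem:transitive}, we may also assume that $r\ge2$.

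    Each $H_i$ is transitive, is generated by small permutations, and contains a transposition. So it is a nontrivial group of type (1). In particular, all its transpositions are conjugate. It follows that, if $\Omega_i$ and $\Omega_j$ are adjacent, then every transposition of $H_i$ is part of a bridge to $\Omega_j$. Note also that $H_i/K_i$ is generated by the images of transpositions.

    Suppose first that $H$ contains a transposition. By conjugating and multiplying by bridges, we see that it contains every transposition of every $H_i$. Then $K_i=H_i$ for all $i$, and $H=H_1\times\dots\times H_r$. From now on we assume that $H$ contains no transposition, so that all its elements are even.

    Suppose next that every $H_i/K_i$ is abelian. Each of these quotients is generated by conjugate involutions, so it has order two, and $K_i$ is the even part of $H_i$. The groups $K_i$ and the bridges generate the even part of $H_1\times\dots\times H_r$. So $H$ is of type (2).

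    Finally, suppose that $H_1/K_1$ is not abelian. Choose transpositions $\tau,\upsilon\in H_1$ with $[\tau,\upsilon]\notin K_1$. If $\Omega_1$ had two neighbors, we could choose bridges $\tau\tau'$ and $\upsilon\upsilon'$ to different orbits. Their commutator would be $[\tau,\upsilon]$, which would then lie in $K_1$. So $\Omega_1$ has a single neighbor, say $\Omega_2$. For bridges $\tau\tau'$ and $\upsilon\upsilon'$ to $\Omega_2$ we have $[\tau,\upsilon][\tau',\upsilon']\in H$, and hence $[\tau',\upsilon']\notin K_2$. Thus $H_2/K_2$ is not abelian either, $\Omega_2$ has no other neighbor, and $r=2$.

    By Goursat's lemma, $H$ is the fiber product defined by an isomorphism $H_1/K_1\to H_2/K_2$. This isomorphism matches the images of transpositions. The transpositions in $S_2\wr S_k$ commute, so $H_1$ and $H_2$ are symmetric groups. The only nonabelian proper quotient of a symmetric group is $S_4\to S_3$. An automorphism of $S_k$ that preserves transpositions is inner, so it can be removed by renumbering $\Omega_2$. Therefore $H$ is of type (3).
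\end{proof}

\begin{corollary}
\label{cor:wellplaced}
    Every group generated by small permutations has a well-placed conjugate.
\end{corollary}

\begin{proof}
    The four types in Proposition~\ref{prop:structure} are covered by Proposition~\ref{prop:matchings}, Lemma~\ref{lem:even}, Lemma~\ref{lem:fiber} and Corollary~\ref{cor:exceptional}, respectively. Direct products are covered by Lemma~\ref{lem:induction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Assume (a). By Corollary~\ref{cor:wellplaced}, some base point has a unimodal distance function $\ell$. Applying Lemma~\ref{lem:criterion} to $\ell$ and $-\ell$ gives (c), and Lemma~\ref{lem:hecke} gives (e). Clearly (c) implies (b).

    Each of (b) and (e) provides a shelling function, by Lemmas~\ref{lem:criterion} and~\ref{lem:hecke}, respectively. So each implies (d). Finally, (d) implies (a) by Lemma~\ref{lem:criterion} and Proposition~\ref{prop:necessary}.
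\end{proof}

\section{Invariants and partitionings}
\label{sec:invariants}

\subsection{Bases for rings of invariants}

Let $H$ be generated by small permutations, and number the variables so that $H$ is well placed. For $x=wH$, let $b_x$ be the sum of the distinct monomials in the $H$-orbit of the \emph{descent monomial}
\[
    \prod_{i\in\Des(x)}t_{w^{-1}(1)}t_{w^{-1}(2)}\cdots t_{w^{-1}(i)}.
\]
This sum does not depend on the choice of $w$.

\begin{corollary}
\label{cor:basis}
    The polynomials $b_x$, for $x\in S_N/H$, form a basis of $\ZZ[t_1,\dots,t_N]^H$ as a module over $\ZZ[e_1,\dots,e_N]$.
\end{corollary}

The passage from a shelling to a basis is due to Garsia and Stanton~\cite{GS}. We include their argument in our notation.

\begin{proof}
    Let $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$, and put $J=\{i\in[N-1]\mid\lambda_i=\lambda_{i+1}\}$. The $H$-orbits of the monomials $\prod_it_{w^{-1}(i)}^{\lambda_i}$ correspond to the $J$-orbits $O$ of the cosets $wH$. Their sums $m_{\lambda,O}$ form a $\ZZ$-basis of the invariant ring.

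    Let $x$ be the $J$-minimum of $O$. Since $\Des(x)\cap J=\emptyset$, there are unique integers $a_1,\dots,a_N\ge0$ with
    \[
        \lambda=\sum_{i\in\Des(x)}(1^i)+\sum_{i=1}^Na_i(1^i).
    \]
    This gives a bijection between the pairs $(\lambda,O)$ and the tuples $(x,a_1,\dots,a_N)$.

    Expand $b_x\,e_1^{a_1}\cdots e_N^{a_N}$. Every term has a sorted exponent vector that is at most $\lambda$ in dominance order. Equality requires all factors to be sorted by a common ordering of the variables, and then the product determines the factors. So the terms with exponent vector $\lambda$ add up to $\sum_{O'}m_{\lambda,O'}$. Here $O'$ runs over the $J$-orbits contained in the $J'$-orbit of $x$, where $J'=[N-1]\setminus\Des(x)$. The point $x$ is the unique lowest point of this $J'$-orbit, so every $O'\ne O$ has a higher minimum than $O$. The transition matrix is therefore unitriangular in each degree.
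\end{proof}

If $H$ is not generated by small permutations, then its invariant ring fails to be Cohen--Macaulay over some field~\cite{BM}, and no such basis exists.

\subsection{Proof of Theorem~\ref{thm:hamming}}

\begin{proof}
    List the nonzero vectors of $V=\FF_2^4$ as $v_1,\dots,v_{15}$. Let $W=\langle s_1,s_3,\dots,s_{29}\rangle\le S_{30}$, and let $H$ be the kernel of the homomorphism $W\to V$ given by $s_{2j-1}\mapsto v_j$. Thus $H$ is the Hamming code of length $15$. The $W$-orbit of the trivial coset in $S_{30}/H$ is a copy of $V$, on which $s_{2j-1}$ acts by adding $v_j$.

    Suppose that $D$ is a partitioning, as in Definition~\ref{def:shelling}. For $x\in V$, put
    \[
        E(x)=\{0\}\cup\{v_j\mid 2j-1\notin D(x)\}.
    \]
    The partitioning condition says that, for every $U\subseteq V$,
    \begin{equation}
    \label{eq:cosets}
        \text{each coset of the span of $U$ contains exactly one $x$ with $U\subseteq E(x)$.}
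    \end{equation}

    Compare~\eqref{eq:cosets} for $U=\{u,v\}$ and for $U=\{u,v,u+v\}$. The two spans agree, so both conditions select the same points. Hence each $E(x)$ is a subspace. By~\eqref{eq:cosets}, exactly one point has $E(x)=V$. For each of the $15$ hyperplanes, exactly one further point has $E(x)$ equal to that hyperplane. This accounts for all $16$ points. So for every $x$ there is a linear functional $f_x$, possibly zero, with $E(x)=\ker f_x$.

    For $x\ne y$, apply~\eqref{eq:cosets} with $U=\{x+y\}$. Exactly one of $f_x(x+y)$ and $f_y(x+y)$ vanishes. Therefore the $16\times16$ matrix over $\FF_2$ with entries
    \[
        M_{x,y}=f_x(x)+f_x(y)+f_y(x)+f_y(y)
    \]
    has zeros on the diagonal and ones elsewhere. Since $16$ is even, $M^2$ is the identity matrix, so $M$ has rank $16$. But the four summands are matrices of rank at most $1$, $4$, $4$ and $1$. Hence $M$ has rank at most $10$, a contradiction.
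\end{proof}

The last step is the rank argument used to exclude ovoids in orthogonal spaces of large dimension; compare~\cite{BlM}.

\section{Further remarks and open problems}
\label{sec:further}

\subsection{Schur-positivity without the character}

Condition (b) of Theorem~\ref{thm:main} cannot be weakened to Schur-positivity. Let $N=2n$, and let $H$ be any subgroup of $W=\langle s_1,s_3,\dots,s_{2n-1}\rangle$. If $\rho$ is the distance on $W/H$, then~\eqref{eq:induced} is the distance on $S_N/H$. Indeed, it changes by at most one along each edge, and only the trivial coset has no descent. For fixed $y$, the descent sets of the points $(\bu,y)$ are those of the shuffles of $n$ words of length two. Exactly $|\Des(y)|$ of these words are decreasing. Hence
\[
    \Q_{\Des}(S_N/H)=\sum_{y\in W/H}e_2^{|\Des(y)|}\,h_2^{\,n-|\Des(y)|},
\]
which is Schur-positive. This applies even to the group in Theorem~\ref{thm:hamming}.

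\begin{problem}
    Determine all Schreier graphs of $S_N$ that are Schur-positive with respect to $\Des$.
\end{problem}

\subsection{Loops}

For any $S_N$-set $X$, the points with $\Loop(x)\supseteq J$ are the fixed points of $W_J$. Their number depends only on the multiset of sizes of the $J$-blocks. By~\eqref{eq:coefQ}, the complement of $\Loop$ has a symmetric generating function, and therefore so does $\Loop$. It need not be Schur-positive: the natural action of $S_4$ gives $s_{3,1}+s_{2,1,1}-s_{2,2}$. For matchings with a fixed number of unmatched vertices it is Schur-positive, by the main theorem of~\cite{Marmor}.

\begin{problem}
    Determine all transitive actions that are Schur-positive with respect to $\Loop$.
\end{problem}

\subsection{Bijections and other Coxeter groups}

Our proof of equidistribution counts each orbit once by its minimum and once by its maximum. It does not single out a bijection.

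\begin{problem}
    For a well-placed group $H$, find a uniformly defined bijection on $S_N/H$ that sends ascent sets to descent sets.
\end{problem}

Lemma~\ref{lem:rank2} and Proposition~\ref{prop:necessary} extend to every finite Coxeter group, with reflections and rotations in place of small permutations. Our construction of base points relies on Proposition~\ref{prop:structure}, and so it is limited to the symmetric group.

\begin{problem}
    Let $H$ be a subgroup of a finite Coxeter group that is generated by reflections and rotations. Is the quotient of the Coxeter complex by $H$ shellable?
\end{problem}

\end{document}
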